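\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\reff}[1]{(\ref{#1})}
\newcommand{\spr}[1]{\langle #1\rangle}
\def\pa{\partial}\def\eps{\varepsilon}\def\ga{\gamma}\def\del{\delta}
\def\lam{\lambda}\def\ph{\varphi}
\def\CA{{\cal A}}\def\CB{{\cal B}}\def\CL{{\cal L}}
\def\CM{{\cal M}}\def\CN{{\cal N}}\def\CZ{{\cal Z}}
\begin{document}
\title{Stable Traveling Interface Modulations and Their Breakdown in a
Model of a Catalytic Surface Reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Pulses traveling along the interface between two adsorbate domains are
proved to exist and to be stable in the model of Rafti {\it et al.}~for the
NH$_3$ + O$_2$ reaction on Rh(110), near the onset of excitability. Their
speed, length and lateral displacement are computed to leading order. The
displacement is undone behind the pulse, and it diverges at an explicit
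critical coupling at which the interface outruns the inhibitor.
\end{abstract}
\maketitle

%\section{Introduction}
Fronts in bistable media and pulses in excitable media are two of the basic
structures of reaction-diffusion systems \cite{ch93,ie95}. Taken separately
both are well understood. For the stability of planar fronts see, e.g.,
\cite{fm77,kap97,rw26}, and for the existence and stability of
FitzHugh-Nagumo (FHN) pulses see \cite{has76,car77,jon84,yan85,crs16}, with
extensions to deformable and to nonlocal one-dimensional media in
\cite{hdk13,fs15}.

Less is known about structures which move along a front. Kinematic equations
for a frontline with an internal degree of freedom were derived in
\cite{hm97}. Corners in almost planar fronts, and small steps in fronts near
a transverse instability, were constructed in \cite{hs06}. A different
phenomenon was found by Rafti {\it et al.}~\cite{ra12} in ammonia oxidation
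on Rh(110), see also \cite{ra15}: excitations run along a domain boundary,
shift it sideways, and leave it close to where it was. These authors proposed
a 3-variable model and reproduced the effect by simulations of wedge shaped
fronts over finite times. They also saw that a stronger coupling of either
sign destroys the wedge. To our knowledge it has remained open whether the
model has such pulses as permanent waves, whether these are stable, and what
determines their size.

Here we answer these questions near the onset of excitability. We construct
the pulses as exact two-dimensional traveling waves on a linearly stable
front, for an open set in the space of all eight parameters of the model. They
are spectrally stable, and in the absence of cross diffusion we also prove
nonlinear stability. The displacement of the interface may be any multiple of
its width, so that the pulses are not small perturbations of FHN pulses on a
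fixed line. The moving interface leaves part of the inhibitor behind, and this
yields a sharp upper limit for the coupling.

%\section{Model and results}
\bigskip
The model of \cite{ra12} is
\begin{subequations}\label{mod}
\begin{align}
\pa_t u&=u-u^3-v-\del(u-u_s)q^2+d_u\Delta u+d_{uq}\Delta q,\\
\pa_t v&=\eps(u+\beta-v)+d_v\Delta v,\\
\pa_t q&=(1-q^2)\bigl(q-a+\ga(u-u_s)\bigr)+d_{uq}\Delta u+\Delta q,
\end{align}
\end{subequations}
with $(x,y)\in\R^2$, $u_s=-\beta^{1/3}$ and $v_s=u_s+\beta$. For $a=d_{uq}=0$
it has the flat front $(u_s,v_s,Q(x))$, $Q(x)=\tanh(x/\sqrt2)$. We write
$\spr{\cdot,\cdot}$ and $\|\cdot\|$ for the scalar product and norm of
$L^2(\R)$ across the front. For $\nu>0$ the P\"oschl-Teller operator
$H_\nu=-\pa_x^2+\frac12\nu(\nu+1)Q^2-\frac12\nu$ has the simple isolated
lowest eigenvalue $0$, with eigenfunction
$\ph\propto{\rm sech}^\nu(x/\sqrt2)$, $\ph>0$, $\|\ph\|=1$. In particular
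$H_2Q'=0$. Let
\[
m_j=\int\ph^j\,dx,\qquad k=\sqrt2\,\frac{\spr{\ph,Q'^2}}{\|Q'\|^2},\qquad
K(h)=\spr{\ph,\ph(\cdot-h)} .
\]
We fix $\nu>0$, $0<\alpha<2m_3^2/m_4$ and $G\ne0$, and for small $\mu>0$
consider
\begin{equation}\label{par}
\begin{gathered}
\beta=b^3,\quad \eps=\mu b^4,\quad \ga=\mu bG/k,\quad
d_u=d=\tfrac2\nu\bigl(1-(3-\alpha)b^2\bigr),\quad
\del=\tfrac12d\nu(\nu+1),\\
0<b\le\mu^2,\qquad 0<d_v\le\mu\eps,\qquad a=d_{uq}=0 .
\end{gathered}
\end{equation}
The last restriction is relaxed in (iv) below. We set $u=u_s+bW$,
$v=v_s+b^3Z$, $T=b^2t$, $\xi=by-sT$ and $U=(W,Z,q)$. With the interface
position $h(\xi)$, $X=x-h$ and $p=h'$ we decompose
\begin{equation}\label{dec}
W=A(\xi)\ph(X)+V,\qquad q=Q(X)+P,\qquad \spr{V,\ph}=\spr{P,Q'}=0 .
\end{equation}
Let $D=\pa_\xi-p\pa_X$ be the $\xi$-derivative at fixed $x$, and
$F(W)=-\alpha W+3W^2-W^3$. Traveling waves of \reff{mod} are then exactly the
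solutions of
\begin{subequations}\label{tw}
\begin{align}
&(dD^2+sD)W-b^{-2}\bigl[dH_\nu+\del(q^2-Q^2)\bigr]W+F(W)=Z,\label{twa}\\
&(d_vD+s)DZ=-\mu W+\mu b^2Z-d_vb^{-2}Z_{XX},\label{twb}\\
&(p'+sp)Q'-(D^2+sD-b^{-2}H_2)P
=p^2Q''-b^{-2}(3Q+P)P^2+\mu\tfrac Gk(1-q^2)W.\label{twc}
\end{align}
\end{subequations}
By a pulse we mean a bounded solution with $s>0$, $W\not\equiv0$ and
$A(\pm\infty)=0$. Let $|g|_{j,l}$ be the supremum over all unit
$\xi$-intervals $I$ of the norm in $H^j(I;H^l(\R))$, let $|g|_j$ be the same
for functions of $\xi$ alone, and let
$[g]_j=|g|_{j+2,0}+b^{-1}|g|_{j+1,1}+b^{-2}|g|_{j,2}$. The natural sizes of
the unknowns are
\begin{equation}\label{bd}
M^{-1}\le s\le M,\qquad |A|_2+[V]_0\le M,\qquad |p|_2+[P]_1\le M\mu .
\end{equation}

To describe the pulses let
$f(A)=\spr{F(A\ph),\ph}=-\alpha A+3m_3A^2-m_4A^3$, $A_*=m_3/m_4$ and
$B_*=2f(A_*)>0$, so that $f(2A_*-A)=B_*-f(A)$. For $0\le B\le B_*$ the
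equation $f(A)=B$ has three roots $A_-<A_m<A_+$, and $f'(A_\pm)\le-\alpha$. We
use the following classical facts \cite{fm77,sat76} about
\begin{equation}\label{nag}
d_0A''+sA'+f(A)=B,\qquad d_0=2/\nu .
\end{equation}
A front, $A(\mp\infty)=A_\pm$, exists if and only if
$s=c(B):=3\sqrt{m_4/\nu}\,(A_*-A_m(B))$, and a back, $A(\pm\infty)=A_\pm$, if
and only if $s=-c(B)$. Both are monotone and unique up to translation. Their
linearizations have the simple eigenvalue $0$, with exponentially decaying
adjoint eigenfunction $e^{s\xi/d_0}A'$, and the remaining spectrum lies
strictly to the left. Here $c'<0$ and $s_0:=c(0)=-c(B_*)>0$. If $A_f$ is the
front for $B=0$, then $A_b=2A_*-A_f$ is the back for $B=B_*$.

The inhibitor will be described by
\begin{equation}\label{ZB}
\CZ(R)=\int_0^R\ph(X-G\rho)\,d\rho,\qquad
\CB(R)=\spr{\CZ(R),\ph}=\int_0^RK(G\rho)\,d\rho .
\end{equation}
The function $\CB$ increases to $m_1^2/(2|G|)$. Hence $\CB(R_*)=B_*$ has a
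solution if and only if
\begin{equation}\label{Gc}
|G|<G_c:=\frac{m_1^2}{2B_*},\qquad\text{i.e.,}\qquad
|\ga|<\ga_c:=\frac{m_1^2}{2kB_*}\,\frac\eps\beta .
\end{equation}
In this case we define $R_0(\tau)$, $\tau=-\mu\xi/s_0$, as follows. For
$\tau\le0$ it vanishes, then $R_0'=A_+(\CB(R_0))$ until $R_0=R_*$ at
$\tau=\ell_0$, and afterwards $R_0'=A_-(\CB(R_0))$, so that $R_0\to0$
exponentially. The function $S=R_0'-A_+(0){\bf 1}_{(0,\ell_0)}$ is Lipschitz
continuous. All limits below refer to $\mu\to0$ and are uniform in $b$ and
$d_v$.

\medskip\noindent{\bf Theorem.} {\it
(i) If $|G|<G_c$ and $\mu$ is small, then there is a pulse $U_*$ which
satisfies \reff{bd} with $M$ independent of $\mu$ and converges exponentially
to flat fronts $(0,0,Q(x-h_\pm))$ as $\xi\to\pm\infty$. We have $s\to s_0$
and, for some $L$ with $\mu L\to s_0\ell_0$, uniformly in $\xi\in\R$,
\begin{equation}\label{asy}
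\bigl|A-A_f(\xi)+A_f(\xi+L)-S(\tau)\bigr|+\|Z-\CZ(R_0(\tau))\|
+|h+GR_0(\tau)|\to0 .
\end{equation}
In particular $h_+-h_-\to0$, while $\max|h|\to h_*$, where
$\int_0^{h_*}K=|G|B_*$. Thus $h_*\to\infty$ as $|G|\to G_c$.

(ii) If $|G|\ge G_c$, then for every $M$ and all sufficiently small $\mu$
there is no pulse with \reff{bd} and $|h|\le M$.

(iii) There are $\eta,\kappa>0$ such that, for small $\mu$, the spectrum in
${\rm Re}\,\lam\ge-\kappa$ of the linearization $\CL$ about $U_*$, in the time
$T$ and in $L^2_\eta=\{U:e^{\eta\xi}U\in L^2(\R^2)\}$, consists of two simple
eigenvalues, namely $0$ and
\begin{equation}\label{ev}
\lam_*=-2\mu A_*|c'(B_*)|K(h_*)/s_0+o(\mu)<0 .
\end{equation}

(iv) Each of these pulses persists, and remains spectrally stable in
$L^2_\eta$, for all $(\beta,\eps,\ga,\del,a,d_u,d_v,d_{uq})$ in a neighborhood
of its parameter point \reff{par}, in the frame which drifts in $x$ with the
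flat front. If $d_{uq}=0$, then for every $\varrho>0$ there is $\varrho_0>0$
such that solutions starting $\varrho_0$-close to $U_*$ in
$L^\infty\cap L^2_\eta$ stay $\varrho$-close in $L^\infty$ and converge
exponentially in $L^2_\eta$ to a $\xi$-translate of $U_*$.}

%\section{A priori estimates}
\bigskip
We begin with three consequences of \reff{bd}: amplitude equations, an energy
inequality, and a formula for $Z$. Positive constants $C,\kappa$ are
independent of $\mu,b,d_v$ and of the numbers $r,N$ introduced later. Fix
$\tau_1>0$ and let $J=[\xi_1,0]$, $\xi_1=-s_0\tau_1/\mu$. For the construction
we need to admit the following modifications of \reff{tw}. In \reff{twb} the
source $W$ is replaced by $\vartheta W$, where $0\le\vartheta\le1$,
$|\vartheta_X|+|\vartheta_{XX}|\le C$, and $\vartheta=1$ on $J$. In \reff{twa}
$Z$ is replaced by some $\tilde Z$ with $\tilde Z=\vartheta Z$ outside $J$,
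and to the left of some point of $J$ the speed $s$ is replaced by
$\tilde s\in[M^{-1},M]$.

By Sobolev embedding in $\xi$, \reff{bd} gives $\|V\|_{H^1}\le Cb$,
$\|DW\|\le C$, $\|P\|_{H^2}\le C\mu b^2$ and $\|P_\xi\|_{H^1}\le C\mu b$ for
all $\xi$. We project \reff{twa} on $\ph$ and \reff{twc} on $Q'$. Since
$\spr{\ph,\ph'}=\spr{Q',Q''}=0$ and $1-Q^2=\sqrt2Q'$, we find, in $|\cdot|_0$,
\begin{equation}\label{amp}
dA''+sA'+f(A)=\spr{\tilde Z,\ph}+O(\mu),\qquad p'+sp=\mu GA+O(\mu b).
\end{equation}

In the coordinates $(x,\xi)$, $Z$ is the convolution of $\vartheta W$ with a
positive kernel of mass $b^{-2}$. Thus $\|Z\|+|Z|_{0,2}\le Cb^{-2}$. As
$d_v\le\mu^2b^4$, the right hand side of \reff{twb} is $O(\mu)$, and inverting
$d_vD+s$ yields
\begin{equation}\label{crude}
|d_vb^{-2}Z_{XX}|_{0,0}\le C\mu^2,\qquad |DZ|_{0,0}\le C\mu,\qquad
d_v\|DZ\|\le C\mu\sqrt{d_v}\le C\mu^2b^2 .
\end{equation}
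Therefore the bounded function
\[
E=d\spr{W,DW}+\tfrac s2\|W\|^2
+\mu^{-1}\bigl(d_v\spr{Z,DZ}+\tfrac s2\|Z\|^2\bigr),
\]
with $\tilde s$ in the second term where appropriate, satisfies
$\mu E=\frac s2\|Z\|^2+O(\mu)$. Outside $J$ the coupling terms cancel in $E'$,
\[
E'=d\|DW\|^2+b^{-2}\spr{[dH_\nu+\del(q^2-Q^2)]W,W}-\spr{F(W),W}
+\tfrac{d_v}\mu\bigl(\|DZ\|^2+b^{-2}\|Z_X\|^2\bigr)+b^2\|Z\|^2 .
\]
Hence $E'\ge-C$ there. Wherever in addition $\sup_XW\le\alpha/6$ we have
\begin{equation}\label{en}
E'\ge\kappa\Gamma,\qquad
\Gamma:=\|DW\|^2+\|W\|^2+b^{-2}\|V\|^2+\tfrac{d_v}\mu\|DZ\|^2+b^2\|Z\|^2 .
\end{equation}
Moreover, $\mu b^2|E|\le C\Gamma$ and $-E\le C\Gamma$ by Young's inequality.
Suppose that $W\le\alpha/6$ for $\xi\ge\xi_0$, with $\xi_0\ge0$ fixed. A
positive value of $E$ in this region would grow exponentially. So $E\le0$
there, $E\le C$ on $[0,\xi_0]$, and
\begin{equation}\label{ahead}
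-Ce^{-\kappa\xi}\le E\le0\quad(\xi\ge\xi_0),\qquad
\|Z\|^2\le C\mu\quad(\xi\ge0).
\end{equation}
In the same way, if $W\le\alpha/6$ for $\xi\le\xi_1$, then
\begin{equation}\label{behind}
0\le E\le E(\xi_1)e^{\kappa\mu b^2(\xi-\xi_1)},\qquad
\|Z\|^2\le\|Z(\xi_1)\|^2+C\mu\qquad(\xi\le\xi_1).
\end{equation}

Now normalize $h(0)=0$ and put $R(\xi)=\frac\mu s\int_\xi^0A$. Integrating the
second equation of \reff{amp} gives $h=-GR+o(1)$ on $J$. Integrating
\reff{twb} at fixed $x$, and using \reff{crude} and \reff{ahead}, gives
$sZ=\mu\int_\xi^0(W-b^2Z)+o(1)$ in $L^2(\R)$. By Gronwall's inequality $Z$ is
bounded on $J$, so the term $b^2Z$ is negligible, and so is $V$. What remains
is a total derivative, $Z=-\int_\xi^0R'\ph(x+GR)\,d\xi+o(1)$. Thus, uniformly
on $J$,
\begin{equation}\label{mem}
h=-GR+o(1),\qquad \|Z-\CZ(R)\|=o(1).
\end{equation}
This is the basic mechanism. The inhibitor deposited along the path of the
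interface depends only on the current displacement, and the part $\CB(R)$ felt
by the excitation saturates.

%\section{Existence}
\bigskip
To prove (i) we confine the inhibitor to a tube around $\CZ(R_0)$, solve the
confined problem by Schauder's theorem, and then show that the confinement is
inactive. Fix a small $r>0$, and $\tau_1>\ell_0+1$ with $R_0(\tau_1)\le r/2$.
Let $Z^0=\CZ(R_0)$ on $J$ and $Z^0=0$ elsewhere. For $N\ge\mu^{-2}$ let
$\chi=\chi_1(X/N){\bf1}_{|\xi|<N}$, where $\chi_1\in C_c^\infty(-1,1)$,
$0\le\chi_1\le1$, and $\chi_1=1$ near $0$. We take as data
$Y\in L^2((-N,N)^2)$ and $\theta\in L^2(-N,N)$, both extended by zero, and
$\ell\in\R$, subject to
\begin{equation}\label{set}
\|Y(\cdot,\xi)\|\le r,\qquad 0\le\theta\le1,\qquad |\ell-\ell_0|\le r^2 .
\end{equation}
Put $L=s_0\ell/\mu$ and $\tilde Z=Z^0+Y$, and use the speed $\tilde s$ in
\reff{twa} for $\xi<-L/2$.

We first solve \reff{twa} and \reff{twc} for $(A,V,p,P,s,\tilde s)$, gluing
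front and back by Fredholm theory in the spirit of \cite{fs15}. Let $S_r$ be
smooth and compactly supported with $|S_r-S|\le r$, $|S_r'|\le C$. We write
$A=A^0+\tilde A$, where $A^0=A_f(\xi)-A_f(\xi+L)+S_r(\tau)$ and
$\tilde A(0)=\tilde A(-L)=0$. By the definition of $R_0$, the residual of
$A^0$ in \reff{nag} with $s=s_0$, $B=\spr{\tilde Z,\ph}$ is at most $Cr$ for
small $\mu$. The linear part of the equation for $A$ is
\begin{equation}\label{lin}
(\tilde A,\sigma,\tilde\sigma)\mapsto d_0\tilde A''+s_0\tilde A'
+f'(A^0)\tilde A+\sigma A_f'-\tilde\sigma A_f'(\cdot+L),
\end{equation}
with $\sigma=s-s_0$, $\tilde\sigma=\tilde s-s_0$. This map from $|\cdot|_2$ to
$|\cdot|_0$ has index zero, as $f'(A^0)\to-\alpha$ at infinity and there are
two parameters and two constraints. Its inverse is bounded uniformly for small
$r,\mu$. Otherwise take a normalized sequence whose images tend to zero as
$r,\mu\to0$. In the limit around either layer, testing with the adjoint
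eigenfunction gives $\sigma=0$ resp.~$\tilde\sigma=0$, and then the constraint
gives $\tilde A=0$. Far from both layers any limit is a bounded solution of a
constant coefficient equation with $f'\le-\alpha$, and again vanishes. This is
a contradiction.

For the components orthogonal to $\ph$ and $Q'$ we use that the operators in
\begin{equation}\label{gap}
[V]_0\le C|(d\pa_\xi^2+s_0\pa_\xi-b^{-2}dH_\nu)V|_{0,0},\qquad
[P]_j\le C|(\pa_\xi^2+s_0\pa_\xi-b^{-2}H_2)P|_{j,0}\quad(j=0,1)
\end{equation}
are invertible with the stated bounds. In $L^2(\R^2)$ this follows from the
spectral gaps by Fourier transform in $\xi$. Exponential weights in $\xi$
produce commutators of relative size $O(b)$, which gives the weighted and the
uniformly local versions.

Inverting \reff{lin}, \reff{gap} and $\pa_\xi+s_0$ turns \reff{twa},
\reff{twc} into a fixed point problem for the three groups $(p,P)$,
$(\tilde A,\sigma,\tilde\sigma)$ and $V$, in the norms of \reff{bd}. Their
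leading forcing terms are $\mu\frac Gk(1-Q^2)A\ph$, the residual, and
$\tilde Z-F(A\ph)$. So balls of radii $C\mu$, $Cr$ and $C$ are mapped into
themselves. The bounds preceding \reff{amp} give, on these balls, the matrix
of Lipschitz constants
\[
C\begin{pmatrix}r&\mu&\mu b\\ 1&r&b\\ 1&1&b\end{pmatrix}.
\]
This is nilpotent up to small terms, so the map is a contraction in a suitably
weighted sum of the norms. We obtain a solution with \reff{bd} and
$|\tilde A|_2+|\sigma|+|\tilde\sigma|\le Cr$, which depends continuously on
$(Y,\ell)$.

Next we solve the linear equation \reff{twb}, with $\vartheta=\theta\chi$
outside $J$, and define new data by
\[
\theta_{\rm new}=\min\{1,r/\|\chi(Z-Z^0)\|\},\qquad
Y_{\rm new}=\theta_{\rm new}\chi(Z-Z^0),
\]
and by letting $\ell_{\rm new}$ be the point of $[\ell_0-r^2,\ell_0+r^2]$
nearest to $\ell+s-\tilde s$. This maps the closed convex set \reff{set}
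continuously into itself. The map is compact, since for fixed parameters $Z$
is bounded in $H^1((-N,N)^2)$. Hence it has a fixed point. This solves a
modified system of the kind admitted above, and
\reff{ahead}--\reff{mem} hold because $A$ is small for $\xi\ge\xi_0$ and for
$\xi\le\xi_1$.

Consider any sequence of fixed points with $\mu\to0$ and $r$ fixed. Along a
subsequence $\ell\to\bar\ell$, the speeds converge, and $R\to\bar R(\tau)$
uniformly on $[0,\tau_1]$. By \reff{mem}, $\spr{\tilde Z,\ph}$ converges
uniformly to
\[
\bar B(\tau,\bar R)=\spr{Z^0+\Pi(\CZ(\bar R)-Z^0),\ph},
\]
where $\Pi$ is the projection onto the ball of radius $r$ in $L^2(\R)$. This
is Lipschitz in $\bar R$, because $\|\CZ(R)-\CZ(R')\|\le|R-R'|$. By
\reff{amp}, translates of $A$ converge locally to solutions of \reff{nag}
which are $Cr$-close to the corresponding limits of $A^0$. Around $\xi=0$ we
thus get a front with $B=0$, so that $s\to s_0$. Around $\xi=-L$ we get a
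back, so that $\tilde s\to-c(\bar B)$, evaluated at $\tau=\bar\ell$. Elsewhere
we get the constants $A_\pm(\bar B)$. Hence $\bar R'=A_+(\bar B)$ for
$\tau<\bar\ell$, $\bar R'=A_-(\bar B)$ for $\tau>\bar\ell$, and by uniqueness
$\bar R=R_0$ up to $\min\{\bar\ell,\ell_0\}$.

If $\bar\ell<\ell_0$, then $\bar B<B_*$ at the back. Thus eventually
$s>\tilde s$, which at a fixed point forces $\ell=\ell_0+r^2$, a
contradiction. If $\bar\ell>\ell_0$, then $|\bar R-R_0|\le Cr^2<r$ up to
$\bar\ell$, so $\Pi$ acts as the identity and $\bar B=\CB(\bar R)>B_*$ at the
back. This forces $\ell=\ell_0-r^2$, again a contradiction. Therefore
$\bar\ell=\ell_0$ and $\bar R=R_0$ on $[0,\tau_1]$.

It follows that for small $\mu$, uniformly in $N$, $\ell$ is an interior
point, whence $\tilde s=s$. By \reff{ahead}--\reff{mem} we also have
$\|Z-Z^0\|<r$ for all $\xi$, whence $\theta=1$. Letting $N\to\infty$ we obtain
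by local compactness a solution of the unmodified system \reff{tw} with the
same bounds. It is smooth by elliptic regularity.

It remains to control $h$ outside $J$. Let $w_n$ and $v_n$ be the $L^2$ norms
of $W$ and $V$ on the strip $n<\xi<n+1$, and let $\rho_n$ be $|p|_1+[P]_0$
restricted to this strip. We read \reff{twc} as a linear equation for $(p,P)$
with coefficients perturbed by $O(\mu)$ and forcing $O(\mu)W$. The weighted
version of \reff{gap} gives
\begin{equation}\label{loc}
\rho_n\le C\mu\sum\nolimits_m e^{-\kappa|n-m|}w_m .
\end{equation}
Together with \reff{en}--\reff{behind} this proves exponential convergence to
flat fronts, and for $\xi\to+\infty$ the rate is independent of $\mu$.

Behind the pulse the rate is only of order $\mu b^2$, and to see that the
interface does not creep away we use an approximate conservation law. On the
tail which starts at $\xi_i$, $i=0,1$, let $g=h-h(\xi_i)$ and
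\[
I=\spr{d_vDZ+sZ,\ph(X+g)}+G^{-1}\Bigl(pK(g)+s\int_0^gK\Bigr).
\]
Note that $D\ph(X+g)=0$. In $I'$ the term $-\mu AK(g)$ from \reff{twb} cancels
against the term $\mu AK(g)$ from \reff{amp}. By \reff{twc}, the error in the
second equation of \reff{amp} is at most $C\mu(v_n+bw_n+b\rho_n)$ on the
$n$-th strip. The other terms of $I'$ are bounded by
$C(\mu\|V\|+\mu b^2\|Z\|+p^2)$. With $\Gamma_n=\int_n^{n+1}\Gamma$, summation
over the tail and \reff{loc} yield
\[
\int|I'|\le C\mu b\sum\Gamma_n^{1/2}+C\mu^2\sum\Gamma_n+o(1)
\le C\sqrt{\mu|E(\xi_i)|}+o(1)\le Cr .
\]
The second step uses \reff{en}--\reff{behind} and the Cauchy-Schwarz
inequality with the weight $e^{\kappa\mu b^2|n-\xi_i|/2}$. Since $\|Z\|\le r$
on the tails, $I=\frac sG\int_0^gK+O(r)$, and we conclude that $|g|\le Cr$.
So the left hand side of \reff{asy} is at most $Cr$ for all small $\mu$.
Letting $r\to0$ sufficiently slowly with $\mu$ proves (i).

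%\section{Breakdown}
\bigskip
For strong coupling the same estimates show that the excitation cannot be
switched off. Suppose that (ii) fails along a sequence $\mu\to0$. Choose
$0<a_0<A_m(0)$ so small that $|A|\le a_0$ implies $W\le\alpha/6$. If
$|A|\le a_0$ everywhere, then \reff{en} gives $E\le0$ and $E\ge0$ on $\R$, and
thus $W=0$. Hence there is a largest $\xi$ with $|A|=a_0$, which we take as
the origin. Then \reff{ahead} holds, and so does \reff{mem} for every fixed
$\tau_1$.

For $s>0$ the function $\frac12d_0A'^2+\int^A(f-B)$ decreases along
\reff{nag}, and among the equilibria it is smallest at $A_m$. Therefore a
bounded nonconstant solution with $A(+\infty)=A_-$ is a front, and one with
$A(+\infty)=A_+$ is a back. Consequently the limit of $A$ around $\xi=0$ is a
front with $B=0$, so $s\to s_0$, and $A$ enters a small neighborhood of
$A_+(\CB(R))$. If it left this neighborhood within $J$, the limit around the
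first exit point would be a back with speed $s_0$ and $B=\CB(R)$ for some
finite $R\ge0$. But $|G|\ge G_c$ implies $\CB(R)<B_*$, so this back has speed
$-c(B)<s_0$. Thus $A$ stays near $A_+\ge2A_*$, and \reff{mem} gives
$|h(\xi_1)-h(0)|\ge|G|A_*\tau_1$. For large $\tau_1$ this exceeds $2M$, which
proves (ii).

%\section{Stability}
\bigskip
We turn to stability. As for FHN pulses \cite{jon84,yan85,crs16}, front and
back each contribute one small eigenvalue, and the issue is the sign of the
second. We write perturbations as
$-\hat h(\xi)\pa_xU_*+(\hat W,\hat Z,\hat P)$ with
$\hat W=\hat A\ph+\hat V$ and $\spr{\hat V,\ph}=\spr{\hat P,Q'}=0$. Since
$\pa_xU_*$ solves the linearized equation, the eigenvalue problem reads
\begin{subequations}\label{evp}
\begin{align}
&\bigl[\lam-dD^2-sD+b^{-2}(dH_\nu+\del(q^2-Q^2))-F'(W)\bigr]\hat W
+2\del b^{-2}qW\hat P+\hat Z\notag\\
&\hspace{45mm}=(\lam\hat h-d\hat h''-s\hat h')W_X-2d\hat h'DW_X,\label{eva}\\
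&\bigl[\lam+\mu b^2-d_v(D^2+b^{-2}\pa_X^2)-sD\bigr](\hat Z-\hat hZ_X)
=\mu(\hat W-\hat hW_X),\label{evb}\\
&\bigl[\lam-D^2-sD+b^{-2}(H_2+3(q^2-Q^2))+2\mu\tfrac GkqW\bigr]\hat P
-\mu\tfrac Gk(1-q^2)\hat W\notag\\
&\hspace{45mm}=(\lam\hat h-\hat h''-s\hat h')q_X-2\hat h'Dq_X.\label{evc}
\end{align}
\end{subequations}
We fix $\eta>0$ small compared with $s_0$ and with the decay rates of the
layers and of the pulse at $+\infty$. The following estimates hold for all
weights between $\eta/2$ and $2\eta$. We write $\|\cdot\|_\eta$ and
$[\cdot]_\eta$ for the weighted $L^2$ versions of $|\cdot|_{0,0}$ and
$[\cdot]_0$.

The weight replaces $\pa_\xi$ by $\pa_\xi-\eta$. Hence
$\lam-\pa_\xi^2-s\pa_\xi$ and the operator in \reff{evb} have uniformly
bounded inverses for ${\rm Re}\,\lam\ge-\kappa$, and \reff{gap} remains true
with $\lam$ included. We have $Dq_X=O(\mu)$, and $|Z|_{0,1}\le C/b$ by
interpolation. Thus \reff{evc}, \reff{evb} and the part of \reff{eva}
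orthogonal to $\ph$ give, in this order,
\begin{equation}\label{slave}
\|\hat h\|_{H^2_\eta}+|\lam|\|\hat h\|_\eta+[\hat P]_\eta
\le C\mu\|\hat W\|_\eta,\quad
\|\hat Z-\hat hZ_X\|_\eta\le C\mu\|\hat W\|_\eta,\quad
[\hat V]_\eta\le C\frac\mu b\bigl(\|\hat A\|_{H^1_\eta}+\|\hat V\|_\eta\bigr).
\end{equation}
As $\|\hat V\|_\eta\le b^2[\hat V]_\eta$, a Neumann series eliminates all
unknowns but $\hat A$, also in the inhomogeneous problem. The elimination is
analytic in $\lam$, so it preserves invertibility and algebraic
multiplicities. The $\ph$-component of \reff{eva} becomes
\begin{equation}\label{red}
(\lam-\CA+\CM(\lam))\hat A=0,\qquad \CA=d\pa_\xi^2+s\pa_\xi+f'(A),\qquad
\CM\hat A=\spr{\hat Z,\ph}+\mu\CN\hat A+O(\mu^2).
\end{equation}
Here $\mu\CN\hat A=\del b^{-2}\spr{(q^2-Q^2)\hat A\ph+2qW\hat P_0,\ph}$, where
$(\lam-\pa_\xi^2-s\pa_\xi+b^{-2}H_2)\hat P_0$ is the part of
$\mu\frac Gk(1-Q^2)\hat A\ph$ orthogonal to $Q'$. The remainder collects terms
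of the sizes $\mu^2\hat A$, $b\hat A$, $\mu b[\hat V]_\eta$,
$\|\hat V\|_\eta$, and $\mu$ times the quantities in the first inequality of
\reff{slave}. Since $\spr{Z_X,\ph}=-\spr{Z,\ph'}$ is bounded,
$\CM=O(\mu)$ from $H^1_\eta$ to $L^2_\eta$. By \reff{gap}, $\CN$ is uniformly
bounded for small exponential weights of either sign, and in the uniformly
local norms.

The translation mode $DU_*\in H^2_\eta$ solves \reff{evp} with $\lam=0$,
$\hat h=p$, $\hat A=A'$ and $\hat Z=DZ+pZ_X$. For this mode \reff{bd} and
\reff{crude} give the first two bounds of \reff{slave} in the uniformly local
norms, and the third follows as before. Hence, in $|\cdot|_0$ and with
$B=\spr{Z,\ph}$,
\begin{equation}\label{tr}
\CA A'=B'+\mu\CN A'+O(\mu^2)=O(\mu).
\end{equation}

For $j\in\{f,b\}$ let $\CA_j$ be $\CA$ with $f'(A)$ replaced by $-\alpha$ on
that side of $-L/2$ which does not contain the layer $j$. Conjugation with
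$e^{s\xi/2d}$ makes $\CA_j$ self-adjoint. Its potential converges locally to
$f'(A_j)$, and is below $-\alpha/2$ outside a fixed neighborhood of the layer.
So its principal eigenvalue $\omega_j$ tends to $0$, and the right and left
eigenfunctions $a_j,\psi_j$ are uniformly exponentially localized. Centered at
the layer and normalized by $\int a_j\psi_j=1$, they converge to $A_j'$ and to
a multiple $\bar\psi_j$ of $e^{s_0\xi/d_0}A_j'$.

Testing $(\lam-\CA)\hat A$ with $e^{2\eta\xi}\hat A$ bounds
$\|\hat A\|_{H^1_\eta}$ by the data and by the norm of $\hat A$ near the two
layers, and by the data alone if $|\lam|$ is large. The compactness argument
used for \reff{lin} therefore applies. For a small $\kappa_1>0$ it shows that
$\lam-\CA$ is uniformly invertible for $|\lam|\ge\kappa_1$,
${\rm Re}\,\lam\ge-\kappa_1/2$, and for $|\lam|\le\kappa_1$ on
$\{\int\hat A\psi_f=\int\hat A\psi_b=0\}$ modulo $a_f,a_b$. This persists when
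$\CM$ is added.

For $|\lam|\le\kappa_1$, Lyapunov-Schmidt reduction leaves a $2\times2$ matrix
with entries $\int\psi_i(\lam-\CA+\CM)a_j+O(\mu^2)$, where $a_b$ and $\psi_b$
carry the normalizing factors $e^{\eta L}$ and $e^{-\eta L}$. The off-diagonal
integrals are $O(e^{-\kappa L})$, because $\CM$ is also bounded for the
weights $\eta/2$ and $2\eta$. With Cauchy's estimate for $\CM(\lam)-\CM(0)$
the matrix is
\begin{equation}\label{mat}
{\rm diag}(\lam-\lam_f,\lam-\lam_b)+O(\mu^2+\mu|\lam|),\qquad
\lam_j=\omega_j-\int\psi_j\CM(0)a_j .
\end{equation}
Testing \reff{tr} with $\psi_j$ gives
$\omega_j=\int\psi_j(B'+\mu\CN A')+o(\mu)$. Since $A'-a_j$ is bounded and
tends to zero near the layer, the terms with $\CN$ cancel in $\lam_j$ up to
$o(\mu)$. We are left with
\[
\lam_j=\int\psi_j\bigl(B'-\spr{\hat Z,\ph}\bigr)\,d\xi+o(\mu),
\]
where $\hat Z$ belongs to $\hat A=a_j$ and $\lam=0$.

Near the layer $Z\to\CZ(R_j)$, with $R_f=0$ and $R_b=R_*$, so that by
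\reff{ZB} $\spr{Z_X,\ph}\to z_j:=(1-K(GR_j))/G$. Also $p/\mu\to\bar p$, the
bounded solution of $\bar p'+s_0\bar p=GA_j$. By \reff{slave} we may pass to
weak limits in \reff{evb} and \reff{evc}, and the limit equations are uniquely
solvable in the weighted space. This gives
$\hat h/\mu\to\bar p-GA_j(\infty)/s_0$ and
$(\hat Z-\hat hZ_X)/\mu\to(A_j(\infty)-A_j)\ph/s_0$. Using
$B'=\spr{DZ+pZ_X,\ph}$ and \reff{twb} we obtain the weak limits
\[
\frac{B'}\mu\to-\frac{A_j}{s_0}+\bar pz_j,\qquad
\frac{\spr{\hat Z,\ph}}\mu\to\frac{A_j(\infty)-A_j}{s_0}
+\Bigl(\bar p-\frac{GA_j(\infty)}{s_0}\Bigr)z_j .
\]
Their difference is the constant $-A_j(\infty)K(GR_j)/s_0$. Now
$A_f(\infty)=0$ and $A_b(\infty)=2A_*$, and differentiating \reff{nag} with
respect to $B$ shows that $\int\bar\psi_b=-c'(B_*)$. Hence $\lam_f=o(\mu)$,
and $\lam_b$ is given by \reff{ev}. By Rouch\'e's theorem the determinant of
\reff{mat} has exactly two zeros in $|\lam|\le\kappa_1$, both simple, one of
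size $o(\mu)$ and one at $\lam_b+o(\mu)$. The first must be the translation
eigenvalue $0$. This proves (iii).

%\section{Robustness}
\bigskip
For (iv) we fix one of these pulses and keep its scaling factors. Constants
may now depend on its parameters. The linearization about the flat front is
block triangular. Replace $\pa_\xi$ by $\zeta\in{\mathbb C}$ with
$-\eta\le{\rm Re}\,\zeta\le\eta'$, where $0<\eta'\ll\mu b^2$. The $(W,Z)$
block is then coercive, as is seen by testing with $(W,Z/\mu)$. The inverse of
the $q$ block $\zeta^2+s\zeta-b^{-2}H_2$ has only a simple pole at $\zeta=0$,
with residue along $Q'$. For imaginary $\zeta$ the same two blocks show that
the flat front is linearly stable with a simple translation eigenvalue. It
therefore continues smoothly to a flat front $U_p$, with a small drift, for
all nearby parameters.

In the drifting frame we look for the pulse in the form
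$U_p(x-h_+-j\chi_-(\xi))+\tilde U$. Here $j\in\R$, $\chi_-$ is a smooth step
from $1$ at $\xi\le-1$ to $0$ at $\xi\ge0$, and
$(e^{\eta\xi}+e^{-\eta'\xi})\tilde U\in H^2(\R^2)$. The equation defines a
smooth map into the correspondingly weighted $L^2$ space. Its derivative with
respect to $(\tilde U,j,s)$ is a restriction of
$(\hat U,\hat s)\mapsto\CL\hat U+\hat sDU_*$, which by (iii) is bijective from
$H^2_\eta\times\R$ to $L^2_\eta$ under one phase condition. So the derivative
is injective.

To see that it is onto, solve in $H^2_\eta$ and note that for
$\xi\to-\infty$ the coefficients of $\CL$ converge exponentially to those of
the flat front. Cutting off to $\xi<0$ and shifting the Fourier contour in
finitely many steps from ${\rm Re}\,\zeta=-\eta$ to $\eta'$, we pick up only a
multiple of $(0,0,Q')$, which is supplied by $j$. The implicit function
theorem now gives the pulse. Its linearization is uniformly sectorial and
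depends continuously on the parameters, and the simple eigenvalue stays at $0$
by translation invariance. Hence spectral stability persists.

For nonlinear stability we combine a weighted and an unweighted norm,
following \cite{pw94,gls10}. Let $d_{uq}=0$, let $\varrho$ be small, and
consider the time interval on which $\|U-U_*\|_\infty\le\varrho$. Write
$U=U_*(x,\xi-\sigma(T))+\hat U$, with $\hat U$ in the stable spectral subspace
of $\CL$. Apart from $\sigma'DU_*$, the equation for $\hat U$ differs from
$\pa_T\hat U=\CL\hat U$ by terms bounded pointwise by
$C(\varrho+|\sigma|)|\hat U|$. Projection on the kernel and Duhamel's formula
give $|\sigma|\le C\varrho_0$ and
$\|\hat U\|_\eta+|\sigma'|\le C\varrho_0e^{-\omega T}$ for some $\omega>0$. By
parabolic smoothing $|\hat U|\le C\varrho_0e^{-\eta\xi-\omega T}$ for $T\ge1$,
while $|\hat U|\le C\varrho_0$ for $T\le1$.

Thus $|\hat U|\le C\varrho_0e^{\eta\Lambda-\omega T/2}$ for
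$\xi\ge\xi_T-1$, where $\xi_T=-\Lambda-\omega T/(2\eta)$ and $\Lambda$ is
large. Let $U_-=(0,0,Q(x-h_-))$ and
$\varrho_1=C(e^{-\eta'\Lambda}+\varrho_0e^{\eta\Lambda})$. Then
$|U-U_-|\le\varrho_1e^{-\kappa T}$ for $\xi_T-1\le\xi\le\xi_T$, and at $T=0$
for all $\xi\le-\Lambda$. For $\xi<\xi_T$ the pair $(W,Z)$ solves a
homogeneous linear system whose coefficients are within
$C(\varrho+\varrho_1)$ of those of the $(W,Z)$ block at $U_-$. This block
remains coercive under small exponential weights in any direction, so by local
smoothing its semigroup decays exponentially in $L^\infty$. A cutoff at
$\xi_T$ and Duhamel's formula give $|W|+|Z|\le C\varrho_1e^{-\kappa T}$ for
$\xi<\xi_T$.

In this region $q$ therefore solves the scalar bistable equation with a
forcing $O(\varrho_1e^{-\kappa T})$. For small $\kappa$ and $1\ll C_1\ll C_2$
it is enclosed by the Fife-McLeod barriers \cite{fm77}
\[
Q\bigl(x-h_-\pm C_2\varrho_1(2-e^{-\kappa T})\bigr)
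\pm C_1\varrho_1e^{-\kappa T}.
\]
Altogether $\|U-U_*\|_\infty\le C\varrho_1$. Choosing first $\Lambda$ large
and then $\varrho_0$ small makes this less than $\varrho/2$. So the estimates
hold for all $T\ge0$, and the theorem is proved.

%\section{Summary}
\bigskip
In summary, near the onset of excitability the model \reff{mod} has stable
pulses which run along a stable interface. To leading order they have the
speed $s_0\beta^{1/3}$ and the length $s_0\ell_0\beta/\eps$, displace the
interface by $h_*$, and then return it to its old position. The return and the
critical coupling have the same origin, namely that by \reff{mem} the
inhibitor is a function of the displacement. As $|\ga|$ approaches $\ga_c$ the
displacement diverges and the leading term of the relaxation rate \reff{ev}
vanishes. Beyond $\ga_c$ the interface never collects enough inhibitor to end
the excitation. This suggests an explanation for the destruction of the wedge
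seen in \cite{ra12} for both signs of $\ga$. However, the parameter values
simulated there lie outside the range \reff{par}, the nonexistence result
concerns only waves of the sizes \reff{bd} with bounded displacement, and we
have not treated the nucleation of pulses at corners.

\end{document}
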